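\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spa}{span}
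\DeclareMathOperator{\ideal}{ideal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}

\title{Zonotopal power ideals of arbitrary hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponents of a hierarchical zonotopal power ideal are shifted by an integer
$k$ and by the indicator function of an upper set of flats. We allow the shift
to be any order-preserving integer function on the proper flats. For every such
function we decompose the kernel of the ideal over the lattice of flats and give
a finite set of generators of the ideal. We then attach to the function a
number, its defect. Lenz's description of the kernel by products of linear forms
is valid if and only if the defect is zero. For defect at most one we give a
spanning set, a basis and a matroidal formula for the Hilbert series. This bound
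is sharp: for each $k\le-2$, every Artinian algebra defined by powers of linear
forms is a zonotopal algebra with constant shift $k$.
\end{abstract}

\section{Introduction}

Let $V$ be an $r$-dimensional vector space over a field of characteristic zero,
and let $X=(x_1,\ldots,x_N)$ be a sequence that spans $V^*$. A non-zero vector
$\eta\in V$ determines a directional derivative $D_\eta$ and a proper flat
$C_\eta:=\{x\in X:\eta(x)=0\}$. Put $m(\eta):=|X\setminus C_\eta|$, and write
$p_Y$ for the product of the linear forms in $Y\subseteq X$. Given an integer
function $\kappa$ on the proper flats, we put $\kappa(X):=1$ and consider
\begin{align}
 \Ical(X,\kappa)&:=\ideal\{D_\eta^{m(\eta)+\kappa(C_\eta)}:\eta\ne0\},
 \label{eq:I}\\
 \Mcal(X,\kappa)&:=\spa\{q\,p_Y: Y\subseteq X,\ \deg q<\kappa(\cl(X\setminus Y))\}.
 \label{eq:M}
\end{align}
The kernel of $\Ical(X,\kappa)$ is the space of polynomials that it annihilates.
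The Main Theorem of Matthias Lenz's paper \cite{Lenz} can be stated as follows
(see Remark~\ref{rem:Lenz}).

\begin{Theorem}[\cite{Lenz}]\label{thm:Lenz}
Let $\kappa=k+\chi_J$ on the proper flats, where $\chi_J$ is the indicator
function of a non-empty upper set $J$ of flats. Suppose that $k\ge0$, or that
$k=-1$ and $J$ contains all hyperplanes. Then
$\ker\Ical(X,\kappa)=\Mcal(X,\kappa)$. If moreover $k\le0$, then the ideal is
generated by one power for each hyperplane and each maximal flat outside $J$.
\end{Theorem}

We call $\kappa$ a \emph{hierarchy} if it is order-preserving on the proper
flats. It may take any number of values, of either sign. Its \emph{defect} is
\begin{equation}\label{eq:defect}
 \delta(\kappa):=\max\{\kappa(C)-\kappa(F)-(\rk C-\rk F):
 F\subseteq C\text{ flats},\ \kappa(C)\ge1\}\ \ge 0,
\end{equation}
where $C=X$ is allowed. The first hypothesis of Theorem~\ref{thm:Lenz} says
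precisely that $k+\chi_J$ has defect zero. We prove the following.
\begin{enumerate}
\item For every hierarchy, the kernel is a direct sum of pieces indexed by
 flats (Theorem~\ref{thm:dec}). It equals $\Mcal(X,\kappa)$ if and only if
 $\delta(\kappa)=0$ (Theorem~\ref{thm:main}).
\item If $\delta(\kappa)\le1$, the kernel is spanned by explicit polynomials
 attached to chains of independent sets. Its Hilbert series is given by Tutte
 polynomials of flats and Betti numbers of posets of flats
 (Theorems~\ref{thm:main}, \ref{thm:basis} and~\ref{thm:hilb}).
\item For every hierarchy, and in particular for $k+\chi_J$ with $k\ge1$, we give
 a finite generating set of powers. For constant $k\ge0$ we determine all
 subsets of the powers in \eqref{eq:I} that generate the ideal
 (Theorem~\ref{thm:main}).
\item Lenz asked whether his theorem has an analogue for $k\le-2$. For each such
 $k$, we show that \emph{every} proper power ideal of finite codimension has the
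 same quotient algebra as some $\Ical(X,k)$ (Theorem~\ref{thm:univ}). Thus
 defect two already contains the theory of arbitrary power ideals.
\end{enumerate}
As one consequence, the Hilbert series for the shift $k+l\chi_J$, where $l\ge0$,
is always determined by the matroid and $J$ if and only if $k\ge-1$ and $l\le2$
(Corollary~\ref{cor:sharp}).

\smallskip
The constant shifts $-1$, $0$ and $1$ give the internal, central and external
spaces of Olga Holtz and Amos Ron \cite{HR}. Federico Ardila and Alexander
Postnikov treated all constant shifts $k\ge-1$ \cite{AP}; their parameter is ours
minus one. They later showed that the internal space need not be spanned by
products $p_Y$, and that the Hilbert series is not a matroid invariant for
$k\le-5$ \cite{APc}. Bryan Gillespie found an explicit basis of the internal
space \cite{Gil}. Upper sets were introduced by Holtz, Ron and Zhiqiang Xu
\cite{HRX}, who handled $k=-1$ when $J$ is a principal upper set.

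Shifts with many values appear in the work of Nan Li and Ron \cite{LR}. Their
solid and incremental assignments correspond to positive hierarchies of defect
zero. For these they found bases and the Hilbert series of $\Mcal(X,\kappa)$, and
constructed dual $\mathcal D$-spaces. The first statement above shows that their
condition is the one under which this space is the kernel of \eqref{eq:I}.
Recently, Colin Crowley and Matt Larson \cite{CL} identified the kernels of the
ideals \eqref{eq:I} with spaces of sections of line bundles on augmented
wonderful varieties. They recovered many of the dimension formulas of \cite{HRX}
from vanishing theorems.

Our proofs use neither deletion and contraction nor sheaf cohomology. The
decomposition extends the one for the external space due to Peter Orlik and
Hiroaki Terao \cite{OT} and Andrew Berget \cite{Ber}. We pass from polynomials to
chains through the Lagrange basis of Nira Dyn and Ron \cite{DR}. The splitting of
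chain groups in Section~\ref{sec:bases} is modelled on work on matroid Laplacians
by Woong Kook, Victor Reiner and Dennis Stanton \cite{KRS} and by Graham Denham
\cite{Den}, and on the flag spaces of \cite{SV}.

\paragraph{Organization of the article}
Section~\ref{sec:prelim} fixes notation. The Main Theorem is stated and proved in
Section~\ref{sec:main}. Sections~\ref{sec:bases} and~\ref{sec:hilb} treat bases
and Hilbert series. Section~\ref{sec:univ} deals with larger defect, and
Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
The ground field $\K$ has characteristic zero, $\dim V=r\ge1$, and $U:=V^*$. Zero
vectors in $X$ affect none of our ideals, so we assume that there are none. Set
operations on subsequences of $X$ refer to their positions.

\paragraph{Matroids and posets}
We write $\rk$ for rank, $\cl$ for closure, $\Lcal(X)$ for the lattice of flats,
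and $F\lessdot G$ if $G$ covers $F$. For a flat $C$, let $U_C:=\spa C$, let
$C^\perp\subseteq V$ be its annihilator, and put
\[
 m(C):=|X\setminus C|,\qquad \crk C:=r-\rk C,\qquad \nu(C):=|C|-\rk C .
\]
The set of bases of $C$ is $\BB(C)$, and its Tutte polynomial is $T_C$. The sets
$G\setminus C$ with $C\lessdot G$ partition $X\setminus C$. A \emph{flag from $F$
to $C$} is a chain $\bF=(F=F_0\lessdot\cdots\lessdot F_s=C)$, where $s=0$ is
allowed. A \emph{defining normal} of a proper flat $C$ is a vector $\eta$ with
$C_\eta=C$. These vectors are Zariski dense in $C^\perp$.

\paragraph{Algebra}
We regard $\Sym U$ as the ring of polynomial functions on $V$, on which $\Sym V$
acts by differentiation. A power $D_\eta^e$ with $e\le0$ means $1$. If
$U=U_C\oplus W$, then $\Sym U=\Sym U_C\otimes\Sym W$. We write $\deg_Cf$ for the
degree of $f$ in the second factor, with $\deg_C0=-\infty$. By density,
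\begin{equation}\label{eq:deg}
 \deg_Cf<e\iff D_\eta^ef=0\text{ for every defining normal $\eta$ of $C$}
\end{equation}
when $C$ is proper. In particular $\deg_C$ does not depend on $W$. It is additive
on products, and $\deg_Gf\le\deg_Ff$ for $F\subseteq G$. For $F\subseteq C$ and
$g\in\Sym U_C$, the value $\deg_Fg$ is the same in $U_C$ as in $U$.

The kernel of a homogeneous ideal $\Ical\subseteq\Sym V$ is, in each degree, the
orthogonal complement of $\Ical$. Hence it determines $\Ical$ and has the same
Hilbert series as $\Sym V/\Ical$.

\paragraph{Central and internal spaces}
The \emph{central space} of a flat $C$ is
\[
 \Pcal(C):=\spa\{p_Y:Y\subseteq C,\ C\setminus Y\text{ spans }U_C\}.
\]
A spanning subset of $C$ has at least $\rk C-\rk F$ elements outside a flat
$F\subseteq C$. Therefore
\begin{equation}\label{eq:central}
 \deg_Fg\le\nu(C)-\nu(F)\qquad\text{for }g\in\Pcal(C),\ F\subseteq C .
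\end{equation}
The \emph{internal space} $\Pcal_-(C)$ consists of the $g\in\Pcal(C)$ for which
\eqref{eq:central} is strict for all $F\lessdot C$. We use the known formulas
\cite{AP,APc,HR}
\begin{equation}\label{eq:known}
 \Hilb(\Pcal(C),t)=t^{\nu(C)}T_C(1,1/t),\qquad
 \Hilb(\Pcal_-(C),t)=t^{\nu(C)}T_C(0,1/t).
\end{equation}
In particular $\dim\Pcal(C)=|\BB(C)|$.

\paragraph{Chains}
Consider the exterior algebra on generators $\eps_x$, $x\in X$. For
$I\subseteq X$, let $\eps_I$ be the product of the corresponding generators in
the order of $X$. The boundary operator
\[
 \partial(\eps_{y_1}\wedge\cdots\wedge\eps_{y_s})
 :=\sum_i(-1)^{s-i}\,\eps_{y_1}\wedge\cdots\wedge\widehat{\eps_{y_i}}
 \wedge\cdots\wedge\eps_{y_s}
\]
satisfies $\partial^2=0$. Put $A(C):=\spa\{\eps_B:B\in\BB(C)\}$. For $z\in A(C)$
we have $\partial z=\sum_{F\lessdot C}\partial_Fz$ with unique components
$\partial_Fz\in A(F)$. A flag $\bF$ from $F$ to $C$ gives the map
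\[
 \partial_\bF:=\partial_{F_0}\partial_{F_1}\cdots\partial_{F_{s-1}}:A(C)\to A(F),
\]
which is the identity if $s=0$.

\section{Power ideals of hierarchies and their kernels}\label{sec:main}

We first state the Main Theorem. After a lemma on coefficients, we decompose the
kernel into subspaces of central spaces and describe such subspaces by chains.
The last subsection combines these steps.

\subsection{Definitions and the Main Theorem}

\begin{Definition}[Hierarchies]
A \emph{hierarchy} is a function $\kappa:\Lcal(X)\to\Z$ with $\kappa(X)=1$ and
$\kappa(F)\le\kappa(G)$ whenever $F\subseteq G\ne X$. A formula such as
$\kappa=k+\chi_J$ always refers to the proper flats. We put
\[
 e(C):=m(C)+\kappa(C),\qquad h(C):=\kappa(C)+\crk C,\qquad
 L_n:=\{C\in\Lcal(X):h(C)>n\}.
\]
\end{Definition}

The defect \eqref{eq:defect} is the maximum of $h(C)-h(F)$ over all
$F\subseteq C$ with $\kappa(C)\ge1$. By \eqref{eq:deg},
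\begin{equation}\label{eq:ker}
 \ker\Ical(X,\kappa)=\{f\in\Sym U:\deg_Cf<e(C)\text{ for all }C\in\Lcal(X)\}.
\end{equation}
The condition for $C=X$ holds for every $f$.

\begin{Definition}[$\Pcal$-spaces]
For a set $L$ of flats and a flat $C$, let
\[
 Z_L(C):=\{z\in A(C):\partial_\bF z=0
 \text{ for every flag $\bF$ from a flat $F\notin L$ to }C\}.
\]
Fix a determinant function on each $U_C$. For $z=\sum_Bz_B\eps_B\in A(C)$ and
$Y\subseteq C$, define the homogeneous polynomial
\[
 p_{z,Y}:=\sum_{B\in\BB(C),\,B\subseteq Y}z_B\det(B)\,p_{Y\setminus B}.
\]
The space $\Pcal(X,\kappa)$ is the span of the polynomials
\[
 q\,p_{X\setminus C}\,p_{z,Y},\qquad
 Y\subseteq C\in\Lcal(X),\quad 0\le j<\kappa(C),\quad q\in\Sym^jU,\quad
 z\in Z_{L_{\crk C+j}}(C).
\]
\end{Definition}

The linear equations that define $Z_L(C)$ depend only on the matroid and on $L$.

\begin{Definition}[Sufficient sets of normals]
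For a proper flat $C$, put
\[
 d(C):=e(C)-\sum_{C\lessdot G\ne X}\max\{0,\,e(C)-e(G)+1\}.
\]
For $E\subseteq V\setminus\{0\}$, let $E(C):=\{\eta\in E:C_\eta=C\}$ and
\[
 \Ical'(X,\kappa,E):=\ideal\{D_\eta^{e(C_\eta)}:\eta\in E\}.
\]
We call $E$ \emph{sufficient} if, for every proper flat $C$ with $d(C)\ge0$, no
non-zero form of degree $d(C)$ on $C^\perp$ vanishes on $E(C)$.
\end{Definition}

Sufficient sets exist by density. The inclusion-minimal ones have
$|E(C)|=\binom{d(C)+\crk C-1}{\crk C-1}$ if $d(C)\ge0$, and $E(C)=\emptyset$
otherwise.

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $\kappa$ be a hierarchy. Then
\[
 \ker\Ical(X,\kappa)\subseteq\Pcal(X,\kappa)\subseteq\Mcal(X,\kappa),
\]
and the following statements hold.
\begin{enumerate}
\item[\rm(1)] If $\delta(\kappa)\le1$, then $\ker\Ical(X,\kappa)=\Pcal(X,\kappa)$.
\item[\rm(2)] $\ker\Ical(X,\kappa)=\Mcal(X,\kappa)$ if and only if
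 $\delta(\kappa)=0$.
\item[\rm(3)] Suppose that $e\ge0$; otherwise $\Ical(X,\kappa)$ is the unit ideal.
 If $E$ is sufficient, then $\Ical'(X,\kappa,E)=\Ical(X,\kappa)$.
\item[\rm(4)] Suppose that $\kappa\ge0$, that $\delta(\kappa)=0$, and that
 $e(F)>e(C)$ whenever $F\subsetneq C\ne X$. Then
 $\Ical'(X,\kappa,E)=\Ical(X,\kappa)$ only if $E$ is sufficient.
\end{enumerate}
\end{Theorem}

Let $\crk C\ge2$, and suppose that $\kappa(G)\le\kappa(C)+1$ for all covers $G$ of
$C$. Since the sets $G\setminus C$ partition $X\setminus C$, we then have
\begin{equation}\label{eq:d}
 d(C)=\kappa(C)-a(C),\qquad a(C):=|\{G: C\lessdot G,\ \kappa(G)=\kappa(C)\}|.
\end{equation}

\begin{Remark}\label{rem:Lenz}
The defect of $k+\chi_J$ is $\max\{0,-k-1\}$ if $J$ contains all hyperplanes, and
$\max\{0,-k\}$ otherwise. So part (2) contains the first assertion of
Theorem~\ref{thm:Lenz}, and part (1) covers all $k\ge-1$ and all $J$. For $k\ge1$,
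the spanning set in \cite{Lenz} also contains the $qp_Y$ for which $X\setminus Y$
spans and $\deg q\le k$. These lie in the kernel by \eqref{eq:central} and
\eqref{eq:ker}, so they do not change the span.

Let $\crk C\ge2$. For $k=0$, equation \eqref{eq:d} gives $d(C)=0$ if $C$ is a
maximal flat outside $J$, and $d(C)<0$ otherwise. For $k<0$ it always gives
$d(C)<0$. So part (3) contains the second assertion of Theorem~\ref{thm:Lenz}.
\end{Remark}

An irredundant set of homogeneous generators is a minimal one. Parts (3) and (4)
therefore give the minimal generators of the ideals of Ardila and Postnikov.

\begin{Corollary}
Let $\kappa=k\ge0$ be constant. Then $\Ical(X,k)$ is minimally generated by one
power for each hyperplane, together with
$\binom{k-a(C)+\crk C-1}{\crk C-1}$ powers of general defining normals for each
flat $C$ of corank at least two that has $a(C)\le k$ covers.
\end{Corollary}

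\subsection{Basic results}

Let $U=U_C\oplus W$. Write $f=\sum_uu\,f_u$, where $u$ runs through the monomials
in a basis of $U_C$ and $f_u\in\Sym W$. We call the homogeneous components of the
$f_u$ the \emph{$C$-coefficients} of $f$. For each cover $G$ of $C$, let $y_G$
span the line $U_G\cap W$. The $y_G$ are pairwise non-proportional, and none of
them vanishes at a defining normal of $C$.

\begin{Lemma}\label{lem:coef}
\begin{enumerate}
\item[\rm(a)] Let $g$ be a $C$-coefficient of $f$. If $\eta\in C^\perp$ and
 $D_\eta^ef=0$, then $D_\eta^eg=0$. In particular $\deg_Gg\le\deg_Gf$ for all
 $G\supseteq C$.
\item[\rm(b)] Let $0\ne g\in\Sym^dW$ and $C\lessdot G$. The exact power of $y_G$
 that divides $g$ has exponent $d-\deg_Gg$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), note that $D_\eta^ef=\sum_uu\,D_\eta^ef_u$, and use \eqref{eq:deg}. For
(b), write $W=\K y_G\oplus W'$. Then $\deg_Gg$ is the degree of $g$ in $W'$.
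\end{proof}

\subsection{Decomposition over the lattice of flats}

Fix a complement $W_C$ of $U_C$ for every flat $C$. For $j\ge0$, put
\[
 \Qcal_{C,j}:=\{g\in\Pcal(C):\deg_Fg<|C\setminus F|+\kappa(F)-j
 \text{ for all flats }F\subseteq C\}.
\]
The condition for $F=C$ shows that $\Qcal_{C,j}=0$ if $j\ge\kappa(C)$.

\begin{Theorem}[Decomposition Theorem]\label{thm:dec}
For every hierarchy $\kappa$,
\[
 \ker\Ical(X,\kappa)=\bigoplus_{C\in\Lcal(X)}\ \bigoplus_{0\le j<\kappa(C)}
 p_{X\setminus C}\,\bigl(\Qcal_{C,j}\otimes\Sym^jW_C\bigr).
\]
Moreover, the kernel contains $q\,p_{X\setminus C}\,g$ for all $q\in\Sym^jU$ and
$g\in\Qcal_{C,j}$.
\end{Theorem}

\begin{proof}
\emph{(i) The summands lie in the kernel.}
Let $g\in\Pcal(C)$ and $q\in\Sym^jU$. Let $G$ be a flat and put $F:=G\cap C$. We
have $\deg_Gg\le\deg_Fg$ and $\deg_Gp_{X\setminus C}=m(G)-|C\setminus F|$. Hence
\begin{equation}\label{eq:est}
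 \deg_G(q\,p_{X\setminus C}\,g)\le j+m(G)-|C\setminus F|+\deg_Fg .
\end{equation}
If $g\in\Qcal_{C,j}$ and $G\ne X$, the right side is less than
$m(G)+\kappa(F)\le e(G)$. This proves the last assertion.

\emph{(ii) Every polynomial can be written as}
\begin{equation}\label{eq:expand}
 f=\sum_{C,j}p_{X\setminus C}\,f_{C,j},\qquad
 f_{C,j}\in\Pcal(C)\otimes\Sym^jW_C .
\end{equation}
We prove this for all $f=qp_Y$ with $q$ homogeneous, by induction on $\deg q$.
Put $C:=\cl(X\setminus Y)$. As $X\setminus Y$ spans $U_C$, we can write
$q=q_0+\sum_{x\in X\setminus Y}p_xq_x$, where $q_0\in\Sym W_C$ and the $q_x$ are
homogeneous of smaller degree than $q$. The term
$q_0p_Y=p_{X\setminus C}\,p_{Y\cap C}\,q_0$ has the required form. The induction
hypothesis applies to the terms $q_xp_{Y\cup x}$.

\emph{(iii) Isolating one term.}
Suppose that some $f_{C,j}$ in \eqref{eq:expand} is non-zero. Let $j$ be the
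largest second index of a non-zero term, and let $G$ be inclusion-minimal with
$f_{G,j}\ne0$. By \eqref{eq:est} and \eqref{eq:central},
\[
 \deg_G(p_{X\setminus C}\,f_{C,i})\le m(G)+i-\bigl(\rk C-\rk(C\cap G)\bigr).
\]
For every other non-zero term we have $i<j$ or $C\not\subseteq G$, so this bound
is less than $m(G)+j$. Consequently, the part of $f$ of degree $m(G)+j$ in $W_G$
is $\bar p\,f_{G,j}$, where $\bar p\ne0$ is the product of the projections to
$W_G$ of the elements of $X\setminus G$. In particular $f\ne0$, so the sum
\eqref{eq:expand} is direct.

\emph{(iv) The summands span the kernel.}
Let $0\ne f\in\ker\Ical(X,\kappa)$, and choose $G$ and $j$ as in (iii). Write
$f_{G,j}=\sum_wg_w\,w$, where $w$ runs through the monomials of degree $j$ in a
basis of $W_G$ and $g_w\in\Pcal(G)$. Let $F\subseteq G$. Extend a basis of $U_F$
to one of $U_G$ and add the basis of $W_G$. In these coordinates $\deg_F$ is
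computed monomial by monomial, and $\bar pf_{G,j}$ is a sum of some of the terms
of $f$. Hence
\[
 m(G)+j+\deg_Fg_w\le\deg_F(\bar pf_{G,j})\le\deg_Ff<m(F)+\kappa(F).
\]
Thus every $g_w$ lies in $\Qcal_{G,j}$. By (i), the polynomial
$f-p_{X\setminus G}f_{G,j}$ is again in the kernel. Induction on the number of
non-zero terms in \eqref{eq:expand} finishes the proof.
\end{proof}

\subsection{Chains and leading coefficients}

For a set $L$ of flats, put
\[
 \Pcal_L(C):=\{g\in\Pcal(C):\deg_Fg<\nu(C)-\nu(F)
 \text{ for all flats }F\subseteq C\text{ with }F\notin L\}.
\]
For $\lambda\in\K^X$, define $\adj_\lambda:A(C)\to\Pcal(C)$ by
\begin{equation}\label{eq:adj}
 \adj_\lambda z:=\sum_{B\in\BB(C)}z_B\det(B)\prod_{x\in C\setminus B}(p_x+\lambda_x)
 =\sum_{Y\subseteq C}\Bigl(\prod_{x\in C\setminus Y}\lambda_x\Bigr)p_{z,Y}.
\end{equation}
Call $\lambda$ \emph{generic} if the polynomials $p_x+\lambda_x$, $x\in Y$, have no
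common zero whenever $Y$ is dependent. This excludes finitely many hyperplanes of
$\K^X$. For generic $\lambda$, evaluate the products in the first sum at a common
zero of the $p_x+\lambda_x$ with $x\in B$. Only the product indexed by $B$ is
non-zero there. So $\adj_\lambda$ is injective, and it is bijective by
\eqref{eq:known}; compare \cite{DR}.

Let $\bF$ be a flag from $F$ to $C$, and choose
$y_i\in U_{F_i}\setminus U_{F_{i-1}}$. Then
$\Sym U_C=(\Sym U_F)[y_1,\ldots,y_s]$. Let $R_\bF g\in\Sym U_F$ be the
coefficient in $g$ of
\begin{equation}\label{eq:mono}
 \prod_{i=1}^sy_i^{\nu(F_i)-\nu(F_{i-1})} .
\end{equation}

\begin{Lemma}\label{lem:res}
There is a constant $c\ne0$, independent of $z$ and $\lambda$, such that
$R_\bF\adj_\lambda z=c\,\adj_\lambda\partial_\bF z$ for all $z\in A(C)$. In
particular, up to a non-zero factor, the map $R_\bF$ on $\Pcal(C)$ is independent
of the $y_i$.
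\end{Lemma}

\begin{proof}
By composition it is enough to treat $s=1$. Let $\eta$ be the functional on $U_C$
with kernel $U_F$ and $\eta(y_1)=1$. We extract the coefficient of
$y_1^{|C\setminus F|-1}$. If $z=\eps_B$ with $|B\setminus F|\ge2$, both sides
vanish. Otherwise we may take $z=\eps_I\wedge\eps_b$ with $I\in\BB(F)$ and
$b\in C\setminus F$, so that $\partial_Fz=\eps_I$. We have
$\det(I,b)=c'\det(I)\eta(b)$ with a fixed $c'\ne0$. The coefficient is therefore
\[
 c'\prod_{x\in C\setminus F}\eta(x)\cdot\det(I)\prod_{x\in F\setminus I}(p_x+\lambda_x).
 \qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:detect}
Let $g\in\Pcal(C)$ and $F\subseteq C$. Then $\deg_Fg<\nu(C)-\nu(F)$ if and only if
$R_\bF g=0$ for every flag $\bF$ from $F$ to $C$.
\end{Lemma}

\begin{proof}
The monomial \eqref{eq:mono} has degree $\nu(C)-\nu(F)$, which gives one
implication. For the other, suppose that $\deg_Fg=\nu(C)-\nu(F)$. We work in $U_C$
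and construct flats $F_i$, complements $W_i$ of $U_{F_i}$, and non-zero forms
$g_i\in\Sym W_i$ with
\[
 \deg g_i=\nu(C)-\nu(F_i),\qquad
 \deg_Gg_i\le\nu(C)-\nu(G)\quad\text{for }F_i\subseteq G\subseteq C .
\]
Start with $F_0:=F$ and a non-zero $F$-coefficient $g_0$ of $g$ of maximal degree.
The bounds hold by \eqref{eq:central} and Lemma~\ref{lem:coef}(a).

Suppose that $F_i\ne C$. By Lemma~\ref{lem:coef}(b), the power
$y_G^{|G\setminus F_i|-1}$ divides $g_i$ for every cover $G\subseteq C$ of $F_i$.
Since $\deg g_i<|C\setminus F_i|=\sum_G|G\setminus F_i|$, there is a cover
$G=:F_{i+1}$ for which no higher power divides $g_i$. Put $y_{i+1}:=y_G$ and write
$W_i=\K y_{i+1}\oplus W_{i+1}$. Let $g_{i+1}\ne0$ be the coefficient of this power
in $g_i$. It has the required degree, and it satisfies the bounds by
Lemma~\ref{lem:coef}(a).

The process ends with $F_s=C$ and a non-zero constant $g_s$. This constant is the
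coefficient of \eqref{eq:mono} in $g_0$. Hence $R_\bF g\ne0$.
\end{proof}

\begin{Proposition}\label{prop:chains}
We have $\Pcal_L(C)=\spa\{p_{z,Y}:z\in Z_L(C),\ Y\subseteq C\}$. For generic
$\lambda$, the map $\adj_\lambda$ restricts to an isomorphism
$Z_L(C)\to\Pcal_L(C)$.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{lem:res} and~\ref{lem:detect}, $z\in Z_L(C)$ implies
$\adj_\lambda z\in\Pcal_L(C)$ for every $\lambda$. For generic $\lambda$ the
converse holds too, because $\adj_\lambda$ is bijective for every flat. This
proves the second assertion. Comparing coefficients of the monomials in $\lambda$
in \eqref{eq:adj} shows that $p_{z,Y}\in\Pcal_L(C)$ for all $z\in Z_L(C)$. These
polynomials span $\Pcal_L(C)$ by \eqref{eq:adj} and the second assertion.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of the inclusions and of parts (1) and (2)]
Let $0\le j<\kappa(C)$ and put $n:=\crk C+j$. For $F\subseteq C$ we have
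\[
 |C\setminus F|+\kappa(F)-j=\nu(C)-\nu(F)+h(F)-n .
\]
If $h(F)>n$, the condition that $F$ imposes on $\Qcal_{C,j}$ follows from
\eqref{eq:central}. If $h(F)=n$, it is the condition that $F$ imposes on
$\Pcal_{L_n}(C)$. If $h(F)<n$, it implies that condition. Hence
\begin{equation}\label{eq:QP}
 \Qcal_{C,j}\subseteq\Pcal_{L_n}(C)\subseteq\Pcal(C).
\end{equation}
The first inclusion is an equality if $h(F)\ge n$ for all $F\subseteq C$. Both are
equalities if $h(F)>n$ for all $F\subseteq C$.

Multiply the three spaces in \eqref{eq:QP} by $p_{X\setminus C}\Sym^jU$ and sum
over $C$ and $j$. By Theorem~\ref{thm:dec}, Proposition~\ref{prop:chains} and
\eqref{eq:M}, the results are $\ker\Ical(X,\kappa)$, $\Pcal(X,\kappa)$ and
$\Mcal(X,\kappa)$. This proves the inclusions. Since $\kappa(C)\ge1$ and
$h(C)\ge n+1$, we have $h(F)\ge n+1-\delta(\kappa)$ for all $F\subseteq C$. This
proves (1) and the ``if'' part of (2).

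If $\delta(\kappa)>0$, choose $F\subsetneq C$ with $\kappa(C)\ge1$ and $h(C)>h(F)$.
Let $B\in\BB(C)$ contain a basis of $F$, and let $y\in U\setminus U_F$. Then
$f:=y^{\kappa(C)-1}p_{X\setminus B}$ lies in $\Mcal(X,\kappa)$. It is not in the
kernel, because
\[
 \deg_Ff=\kappa(C)-1+m(F)-(\rk C-\rk F)=e(F)+h(C)-h(F)-1\ge e(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (3)]
It suffices to show that the two kernels agree. Suppose that
$f\in\ker\Ical'(X,\kappa,E)$ violates \eqref{eq:ker}, and let $C$ be
inclusion-maximal with $\deg_Cf\ge e(C)$. Then $C\ne X$. Differentiating a
$C$-coefficient of $f$ of maximal degree, we obtain a non-zero form
$g\in\Sym^{e(C)}W_C$. Lemma~\ref{lem:coef}(a) gives
\[
 e(C)!\,g(\eta)=D_\eta^{e(C)}g=0\quad\text{for }\eta\in E(C),\qquad
 \deg_Gg<e(G)\quad\text{for }C\lessdot G\ne X .
\]
By Lemma~\ref{lem:coef}(b),
\[
 g=q\prod_{C\lessdot G\ne X}y_G^{\max\{0,\,e(C)-e(G)+1\}}
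\]
with a non-zero form $q$ of degree $d(C)$. No $y_G$ vanishes at a point of $E(C)$,
so $q$ vanishes on $E(C)$. As $W_C\cong(C^\perp)^*$, the set $E$ is not
sufficient.
\end{proof}

\begin{proof}[Proof of part (4)]
Suppose that $0\ne q_0\in\Sym^{d(C)}W_C$ vanishes on $E(C)$. If $C$ is a
hyperplane, then $E(C)=\emptyset$, and we let $q$ be any non-zero element of
$\Sym^{\kappa(C)}W_C$. Otherwise we put $q:=q_0\prod y_G$, the product being over
the covers $G$ of $C$ with $\kappa(G)=\kappa(C)$. Since $\kappa\ge0$ and
$\delta(\kappa)=0$, equation \eqref{eq:d} applies, and again $\deg q=\kappa(C)$.

The form $f:=p_{X\setminus C}\,q$ satisfies $\deg f=\deg_Cf=e(C)$, so it is not in
$\ker\Ical(X,\kappa)$. It vanishes on $E(C)$, so $D_\eta^{e(C)}f=0$ for
$\eta\in E(C)$. To see that $f\in\ker\Ical'(X,\kappa,E)$, we check that
$\deg_Gf<e(G)$ for all proper flats $G\ne C$.

Let $G\supsetneq C$. Then $\deg_Gf=m(G)+\deg_Gq$, which is less than $e(G)$ if
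$\kappa(G)>\kappa(C)$. If $\kappa(G)=\kappa(C)$, then $G$ contains a cover of $C$
with the same value of $\kappa$. A linear factor of $q$ then lies in $U_G$, so
$\deg_Gq<\kappa(G)$.

Let $G\not\supseteq C$, and put $F:=G\cap C$. The inequality $e(F)>e(C)$ says that
$\kappa(C)-|C\setminus F|<\kappa(F)$. Hence
$\deg_Gf\le m(G)-|C\setminus F|+\kappa(C)<m(G)+\kappa(F)\le e(G)$.
\end{proof}

\section{Bases for $\Pcal$-spaces}\label{sec:bases}

To obtain a basis of $\Pcal(X,\kappa)$, we need bases of the spaces $Z_L(C)$. We
build them from cycles of two kinds.

The first kind is $Z_-(F):=\{z\in A(F):\partial z=0\}$, the top reduced homology
of the complex of independent subsets of $F$. By Lemmas~\ref{lem:res}
and~\ref{lem:detect}, $\adj_\lambda$ maps it isomorphically onto $\Pcal_-(F)$ for
generic $\lambda$.

For the second kind, let $F\subseteq C$ and $s:=\rk C-\rk F$. A function $\omega$
on the flags from $F$ to $C$ is \emph{balanced} if, for each $0<i<s$, its values
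sum to zero when $F_i$ varies and the other members of the flag are fixed. Let
$\Omega_L(F,C)$ be the space of balanced functions that vanish on all flags not
contained in $L$, and put
\[
 b_L(F,C):=\dim\Omega_L(F,C).
\]
This number is zero unless $F,C\in L$. If $F,C\in L$, it equals $1$ for $s\le1$.
For $s\ge2$ it is then the reduced rational Betti number in degree $s-2$ of the
poset $\{G\in L:F\subsetneq G\subsetneq C\}$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear form for which the $\eps_I$ are
orthonormal. For a flag $\bF$ from $F$ to $C$, put
\[
 \beta_\bF:=\bigwedge_{i=1}^s\ \sum_{x\in F_i\setminus F_{i-1}}\eps_x ,
\]
and let $\Phi(F,C)$ be the span of these elements. They have rational
coordinates, so the form is non-degenerate on $\Phi(F,C)$.

The top homology of a geometric lattice is spanned by the fundamental cycles of
the Boolean sublattices generated by bases \cite[Section~7.9]{Bj}. For the
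interval $[F,C]$, this says that the balanced functions are spanned by the
functions $\bF\mapsto\langle\eps_T,\beta_\bF\rangle$, where $T$ is a basis of the
contraction $C/F$. Projecting orthogonally onto $\Phi(F,C)$, we obtain for each
balanced $\omega$ a unique $\beta_\omega\in\Phi(F,C)$ with
\begin{equation}\label{eq:beta}
 \langle\beta_\omega,\beta_\bF\rangle=\omega(\bF)\qquad\text{for all }\bF .
\end{equation}

\begin{Lemma}\label{lem:wedge}
Let $z\in Z_-(F)$ and $\beta\in\Phi(F,C)$, so that $z\wedge\beta\in A(C)$. Let
$\bG$ be a flag from $G$ to $C$. Then $\partial_\bG(z\wedge\beta)$
\begin{enumerate}
\item[\rm(a)] is zero if $G\not\supseteq F$,
\item[\rm(b)] lies in $z\wedge\Phi(F,G)$ if $G\supseteq F$,
\item[\rm(c)] equals $\langle\beta,\beta_\bG\rangle z$ if $G=F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a) and (b) we may assume by iteration that $G\lessdot C$, and by linearity
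that $\beta=\beta_\bF$. Since $\partial z=0$,
\[
 \partial(z\wedge\beta_\bF)=\sum_{i=1}^s\pm|F_i\setminus F_{i-1}|\;
 z\wedge\bigwedge_{l\ne i}\ \sum_{x\in F_l\setminus F_{l-1}}\eps_x .
\]
The component $\partial_G$ is obtained by setting $\eps_x=0$ for $x\notin G$. If
$G\not\supseteq F$, this annihilates $z$. Let $G\supseteq F$, and suppose that the
$i$th term survives. Then the chain $(G\cap F_l)_l$ from $F$ to $G$ increases
strictly at the $s-1$ steps $l\ne i$. As $\rk G-\rk F=s-1$, it is constant at
step $i$, and removing the repetition leaves a flag $\bF'$. The term is a
multiple of $z\wedge\beta_{\bF'}$.

For (c), let $I\in\BB(F)$ and let $T$ be a basis of $C/F$. Then
$\partial_\bG(\eps_I\wedge\eps_T)$ vanishes unless $T$ has one element in each
$G_l\setminus G_{l-1}$. In that case it equals $\eps_I$ if the factors of $\eps_T$
are arranged by increasing $l$. So it always equals
$\langle\eps_T,\beta_\bG\rangle\eps_I$.
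\end{proof}

Let $Z^i\subseteq Z_L(C)$ consist of the $z$ with $\partial_\bF z=0$ for all flags
$\bF$ that start at a flat of rank less than $i$. Then $Z^0=Z_L(C)$ and
$Z^{\rk C+1}=0$.

\begin{Proposition}\label{prop:split}
The map $z\mapsto(\partial_\bF z)_\bF$, where $\bF$ runs through the flags from
flats of rank $i$ to $C$, induces an isomorphism
\[
 Z^i/Z^{i+1}\longrightarrow
 \bigoplus_{F\subseteq C,\ \rk F=i}Z_-(F)\otimes\Omega_L(F,C).
\]
A preimage of $z\otimes\omega$ is $z\wedge\beta_\omega$.
\end{Proposition}

\begin{proof}
Let $z\in Z^i$ and $\rk F=i$. For each flag $\bF$ from $F$ to $C$, the definition
of $Z^i$ gives $\partial_\bF z\in Z_-(F)$. The function $\bF\mapsto\partial_\bF z$
is balanced because $\partial^2=0$. It vanishes on flags not contained in $L$
because $z\in Z_L(C)$. So the map is well defined on $Z^i$, and its kernel is
$Z^{i+1}$.

Now let $0\ne z\in Z_-(F)$ and $\omega\in\Omega_L(F,C)$. We claim that
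$z\wedge\beta_\omega\in Z_L(C)$. Let $\bG$ be a flag from some $G\notin L$ to $C$.
By Lemma~\ref{lem:wedge}(a) we may assume that $G\supseteq F$. By part (b),
$\partial_\bG(z\wedge\beta_\omega)=z\wedge\beta'$ with $\beta'\in\Phi(F,G)$. Let
$\bF$ be any flag from $F$ to $G$, and let $\bF\bG$ denote the concatenation.
Part (c) and \eqref{eq:beta} give
\[
 \langle\beta',\beta_\bF\rangle z=\partial_{\bF\bG}(z\wedge\beta_\omega)
 =\omega(\bF\bG)\,z=0 .
\]
Non-degeneracy yields $\beta'=0$, which proves the claim. By parts (a) and (c),
the element $z\wedge\beta_\omega$ lies in $Z^i$ and is mapped to $z\otimes\omega$.
\end{proof}

\begin{Theorem}[Basis Theorem]\label{thm:basis}
Let $\delta(\kappa)\le1$ and let $\lambda$ be generic. A basis of
$\Pcal(X,\kappa)=\ker\Ical(X,\kappa)$ is given by the polynomials
\[
 w\,p_{X\setminus C}\,\adj_\lambda(z\wedge\beta_\omega).
\]
Here $F\subseteq C$ are flats, $0\le j<\kappa(C)$, and $w$, $z$ and $\omega$ run
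through bases of $\Sym^jW_C$, $Z_-(F)$ and $\Omega_{L_{\crk C+j}}(F,C)$.
\end{Theorem}

\begin{proof}
The first inclusion in \eqref{eq:QP} is an equality. Combine
Theorem~\ref{thm:dec} with Propositions~\ref{prop:chains} and~\ref{prop:split}.
\end{proof}

\section{Hilbert series}\label{sec:hilb}

The basis in Theorem~\ref{thm:basis} is in general not homogeneous. The filtration
behind it respects the grading, however, and this gives the Hilbert series.

\begin{Proposition}\label{prop:hilb}
For every set $L$ of flats and every flat $C$,
\[
 \Hilb(\Pcal_L(C),t)=t^{\nu(C)}\sum_{F\subseteq C}b_L(F,C)\,T_F(0,1/t).
\]
\end{Proposition}

\begin{proof}
Identify each $A(F)$ with $\Pcal(F)$ through $\adj_\lambda$, for a generic
$\lambda$. By Lemma~\ref{lem:res}, the map $\partial_\bF$ becomes a non-zero
multiple of $R_\bF$. It is therefore homogeneous and lowers degrees by
$\nu(C)-\nu(F)$. So the $Z^i$ are graded subspaces of $\Pcal_L(C)$. In
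Proposition~\ref{prop:split}, the flat $F$ contributes $b_L(F,C)$ copies of
$\Pcal_-(F)$, with degrees raised by $\nu(C)-\nu(F)$. Now use \eqref{eq:known}.
\end{proof}

\begin{Theorem}\label{thm:hilb}
If $\delta(\kappa)\le1$, then $\Hilb(\ker\Ical(X,\kappa),t)$ equals
\[
 t^{N-r}\sum_{C\in\Lcal(X)}\ \sum_{j=0}^{\kappa(C)-1}\binom{\crk C+j-1}{j}\,
 t^{\crk C+j}\sum_{F\subseteq C}b_{L_{\crk C+j}}(F,C)\,T_F(0,1/t),
\]
where $\binom{-1}{0}=1$. In particular it is determined by the matroid and
$\kappa$. For an arbitrary hierarchy, this polynomial is a coefficientwise upper
bound.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:dec}, the first inclusion in \eqref{eq:QP} and
Proposition~\ref{prop:hilb}. The binomial coefficient is $\dim\Sym^jW_C$, and
$m(C)+\nu(C)=N-r+\crk C$.
\end{proof}

If $\delta(\kappa)=0$, both inclusions in \eqref{eq:QP} are equalities, so the
innermost sum is $T_C(1,1/t)$. This recovers the Hilbert series computed in
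\cite{LR} and, for $k\ge0$, in \cite{Lenz}.

\section{The case $k\le-2$}\label{sec:univ}

A constant shift $k\le0$ has defect $-k$. In this section we show that the
corresponding algebras have no special structure once $k\le-2$. We then
determine the exact range of matroid invariance for the shifts $k+l\chi_J$.

\subsection{Universality}

\begin{Theorem}\label{thm:univ}
Let $k\le-2$. Let $\eta_1,\ldots,\eta_s$ span a vector space $V'\ne0$, let
$e_1,\ldots,e_s\ge1$, and put
$\mathfrak a:=\ideal\{D_{\eta_i}^{e_i}\}\subseteq\Sym V'$. Then there are a vector
space $V$, a sequence $X$ that spans $V^*$, and a linear surjection $V\to V'$ that
induces an isomorphism of graded algebras
\[
 \Sym V/\Ical(X,k)\cong\Sym V'/\mathfrak a .
\]
\end{Theorem}

The proof uses two lemmas. The first reduces the theorem to $k=-2$. The device of
adding a generic vector also appears in \cite{APc}.

\begin{Lemma}\label{lem:generic}
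Let $k\le0$, and let $x\in U$ lie outside $U_H$ for every hyperplane $H$ of $X$.
Then $\Ical(X\cup x,k-1)=\Ical(X,k)$.
\end{Lemma}

\begin{proof}
The exponents of $D_\eta$ in the two ideals agree unless $\eta(x)=0$. In that case
the first is smaller by one, and $C:=C_\eta\in\Lcal(X)$ has corank at least two.
So it suffices to show that no $f\in\ker\Ical(X,k)$ has $\deg_Cf=m(C)+k-1$ for such
a flat. Otherwise $f$ has a non-zero $C$-coefficient $g$ of this degree. All covers
$G$ of $C$ are proper, so $y_G^{|G\setminus C|}$ divides $g$ by
Lemma~\ref{lem:coef}. Hence $\deg g\ge m(C)$, a contradiction.
\end{proof}

The \emph{weight} $\wt(v)$ of a vector in a coordinate space is the number of its
non-zero coordinates. If $V$ is a subspace of a coordinate space and $X$ is the
sequence of coordinate functions on $V$, then $m(v)=\wt(v)$. For $k=-2$, the
vectors of weight three thus give linear relations. We will write any desired
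linear relation as a combination of such vectors by filling it with triangles.
The second lemma ensures that this creates no unwanted relations.

\begin{Lemma}\label{lem:disc}
For every $n\ge3$ there is a triangulated disc with boundary cycle $\gamma$ of
length $n$ that has the following properties.
\begin{enumerate}
\item[\rm(a)] Every inner edge has an inner vertex.
\item[\rm(b)] Let $z=z^{\rm bd}+z^{\rm in}$ be a simplicial $1$-cycle over $\K$,
 split into its parts on boundary and inner edges. Then
 $\wt(z^{\rm bd}-c\gamma)\le\wt(z^{\rm in})$ for some $c\in\K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take vertices $(i,l)$ with $i\in\Z/n$ and level $0\le l\le n$. Join $(i,l)$ to
$(i+1,l)$ and, if $l<n$, to $(i,l+1)$ and $(i+1,l+1)$. This divides a cylinder
into triangles. Add a cone over level $n$. The result is a disc with boundary at
level $0$, and (a) holds.

If $\wt(z^{\rm in})\ge n$, take $c=0$. Otherwise there is an $l<n$ such that $z$
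vanishes on all edges between levels $l$ and $l+1$. The part $z'$ of $z$ on the
levels up to $l$ is then a cycle. The simplicial retraction $(i,l')\mapsto(i,0)$
of the cylinder maps $z'$ to a cycle $c\gamma$. It fixes $z^{\rm bd}$, and it maps
each inner edge to zero or to a single boundary edge. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Lemma~\ref{lem:generic} we may assume that $k=-2$.

\emph{(i) Construction.}
Let $T$ be a disjoint union of sets $T_i$ with $|T_i|=e_i+2$. Let
$V_0\subseteq\K^T$ be spanned by their indicator vectors $u_i$. Define
$\phi:V_0\to V'$ by $\phi(u_i):=\eta_i$, and choose a basis of its kernel.

For each vector $\rho$ in this basis, take a disc as in Lemma~\ref{lem:disc} with
$n=\wt(\rho)\ge3$, and call its boundary cycle $\gamma_\rho$. Add to $T$ one new
coordinate for each inner edge of each disc. Let $\iota_\rho$ be the following map
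from the $1$-chains of the disc to the enlarged coordinate space. It sends each
inner edge to its own coordinate vector. It sends the $n$ edges of $\gamma_\rho$
to the $n$ non-zero terms of the expansion of $\rho$ in coordinate vectors. Then
$\iota_\rho$ preserves weights, and $\iota_\rho(\gamma_\rho)=\rho$.

Let $K$ be the sum of the images of the spaces of $1$-cycles, and put $V:=V_0+K$.
A cycle without inner edges is a multiple of the boundary cycle, so
$K\cap V_0=\ker\phi$. Hence $\phi$ extends to a surjection $\phi:V\to V'$ with
kernel $K$. Let $X$ be the sequence of coordinate functions on $V$.

\emph{(ii) For each $v\in V$ there is a $v'\in V_0$ with $\phi(v')=\phi(v)$ and
$\wt(v')\le\wt(v)$.}
Write $v=v_0+\sum_\rho\iota_\rho(z_\rho)$ with $v_0\in V_0$ and cycles $z_\rho$.
Choose $c_\rho$ by Lemma~\ref{lem:disc}(b), and put
\[
 v':=v_0+\sum_\rho c_\rho\rho
 =v|_T-\sum_\rho\iota_\rho(z_\rho^{\rm bd}-c_\rho\gamma_\rho).
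\]
Then $\phi(v')=\phi(v)$ and
$\wt(v')\le\wt(v|_T)+\sum_\rho\wt(z_\rho^{\rm in})=\wt(v)$.

\emph{(iii) Every non-zero $v\in V$ has weight at least three.}
Suppose that $\wt(v)\le2$. Non-zero elements of $V_0$ have weight at least three,
so $v'=0$ and $v=\sum_\rho\iota_\rho(z_\rho-c_\rho\gamma_\rho)$. A summand with
$z_\rho^{\rm in}=0$ vanishes by the choice of $c_\rho$. Every other summand uses at
least two inner edges, by Lemma~\ref{lem:disc}(a) and the cycle condition at an
inner vertex. So only one summand is non-zero. But a non-zero cycle in a simple
graph has weight at least three, a contradiction.

\emph{(iv) The quotient.}
The space $K$ is spanned by images of boundaries of triangles. These have weight
three, so $\Ical(X,-2)$ contains the ideal generated by $K$, which is the kernel
of $\Sym V\to\Sym V'$. It remains to show that the image of $\Ical(X,-2)$ is
$\mathfrak a$. The generator for $u_i$ is mapped to $D_{\eta_i}^{e_i}$. By (iii),
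the generators for $v\in K$ have positive exponents and are mapped to zero. For
$v\notin K$, write $v'=\sum_{i\in I}\alpha_iu_i$ with $I\ne\emptyset$ and all
$\alpha_i\ne0$. By (ii) we have $\wt(v)-2\ge\sum_{i\in I}e_i$. Hence every term in
the expansion of
\[
 D_{\phi(v)}^{\wt(v)-2}=\Bigl(\sum_{i\in I}\alpha_iD_{\eta_i}\Bigr)^{\wt(v)-2}
\]
is divisible by some $D_{\eta_i}^{e_i}$.
\end{proof}

\begin{Remark}
A form of degree $d$ vanishes to order at least $\mu\le d$ at $\eta$ if and only
if $D_\eta^{d-\mu+1}$ annihilates it \cite{EI}. Adding the $(d+1)$st powers of a
basis changes nothing in degree $d$. So for each $k\le-2$, every linear system of
hypersurfaces with prescribed multiple points is a graded component of some
$\ker\Ical(X,k)$.
\end{Remark}

\subsection{The range of matroid invariance}

The next lemma is a dual form of Sergey Yuzvinsky's observation that the span of
the three-term relations of an arrangement need not have the same dimension for
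all representations of a matroid \cite{Yuz}. We include a proof over $\K$.

\begin{Lemma}\label{lem:pair}
There are sequences $Y$ and $Y'$ of nine vectors with the same matroid and with
$\min_{\eta\ne0}m(\eta)=3$ such that $\ker\Ical(Y,-2)$ and $\ker\Ical(Y',-2)$ have
different dimensions in degree one.
\end{Lemma}

\begin{proof}
In the space of $3\times3$ matrices, let $u_i$ and $w_j$ be the indicator matrices
of the rows and columns. They span the five-dimensional space $S$ of matrices
$(a_i+b_j)$. Every element of $S$ of weight at most three is a multiple of some
$u_i$ or $w_j$. This is clear if $a$ or $b$ is constant. Otherwise the support
meets every row and column, so it is that of a permutation matrix. Then some
$2\times2$ submatrix has exactly one non-zero entry, which is impossible in $S$.

Choose a matrix $v$ outside the proper subspaces $S+\K^T$, where $T$ runs through
the sets of three positions. Write $v=v_1+v_2+v_3$ with $v_j$ supported on column
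$j$, and put
\[
 V_\tau:=\spa\{u_1,\,u_2,\,u_3,\,w_1+\tau v_1,\,w_2+\tau v_2,\,v\}.
\]
This space also contains $w_3+\tau v_3$. For $\tau=0$, and hence for all but
finitely many $\tau$, it has dimension six, the $w_j+\tau v_j$ are non-zero, and
$V_\tau\cap\K^T=0$ unless $T$ is a row or a column. For all these $\tau$, the
minimal weight is three and the coordinate functions on $V_\tau$ have the same
matroid. Indeed, the bases are the complements of the sets $T$ with
$V_\tau\cap\K^T=0$.

The degree one part of the ideal is spanned by the vectors of weight three. For
$\tau=0$ they span $S\ne V_0$. For $\tau\ne0$ they span $V_\tau$.
\end{proof}

\begin{Corollary}\label{cor:sharp}
Fix integers $k$ and $l\ge0$. The Hilbert series of $\ker\Ical(X,k+l\chi_J)$ is
determined by the matroid and the upper set $J$, for all $X$ and $J$, if and only
if $k\ge-1$ and $l\le2$.
\end{Corollary}

\begin{proof}
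The defect is at most $\max\{0,-k,l-1\}$, so the condition is sufficient by
Theorem~\ref{thm:hilb}. For $k\le-2$, take $J=\{X\}$ and add $-2-k$ vectors to $Y$
and to $Y'$ as in Lemma~\ref{lem:generic}. These are free extensions, so the
matroids remain equal, and the ideals do not change.

Let $k\ge-1$ and $l\ge3$. Form $X$ by adding a coloop to $Y$, put $J:=\{Y,X\}$, and
apply Theorem~\ref{thm:dec}. If $C\notin J$, then $\kappa$ is constant below $C$,
so $\Qcal_{C,j}=\Pcal(C)$ for $j<\kappa(C)$. Since $h\ge0$, we have
$\Qcal_{X,0}=\Pcal_{L_0}(X)$. Finally,
\[
 \Qcal_{Y,j}=\Pcal(Y)\cap\ker\Ical(Y,k-j)\qquad\text{for }0\le j<k+l .
\]
This is the central space for $j\le k$, the internal space for $j=k+1$, and zero
for $j\ge k+3$. By \eqref{eq:known} and Proposition~\ref{prop:hilb}, none of the
Hilbert series considered so far changes when $Y$ is replaced by $Y'$. The one
remaining space is $\Qcal_{Y,k+2}=\ker\Ical(Y,-2)$, and its Hilbert series does
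change.
\end{proof}

We do not classify the individual hierarchies of defect at least two whose Hilbert
series happens to be independent of the representation.

\section{Examples}\label{sec:ex}

Throughout this section, $t_1,t_2,t_3$ denote coordinates on $V$.

\begin{Example}[A jump by two]
Let $X=(t_1,t_2,t_1+t_2,t_3)$, and let $H$ consist of the first three vectors. Put
$\kappa(H)=2$ and $\kappa=0$ on the other proper flats. The defect is one. We have
$\Qcal_{X,0}=\Qcal_{H,0}=\spa\{1,t_1,t_2\}$ and
$\Qcal_{H,1}=\Pcal_-(H)=\spa\{1\}$. Hence
\[
 \ker\Ical(X,\kappa)=\spa\{1,t_1,t_2\}\oplus t_3\spa\{1,t_1,t_2\}\oplus\spa\{t_3^2\}.
\]
The space $\Mcal(X,\kappa)$ is larger, since it contains $t_1t_3^2$ and
$t_2t_3^2$.
\end{Example}

\begin{Example}[Products of linear forms do not suffice]
Let $x_1,\ldots,x_5$ be the forms $t_1+st_2+s^2t_3$ for $s=-2,\ldots,2$. Let $J$
consist of $X$ and the five hyperplanes $\{x_i,x_{i+1}\}$, with indices modulo
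five, and let $\kappa=-1+\chi_J$. In Theorem~\ref{thm:hilb} only $C=X$ occurs, and
only $F=X$ and $F=\emptyset$ contribute. We have $T_X(0,y)=y^2+3y$. Moreover
$b_{L_0}(\emptyset,X)=1$, because $L_0\setminus\{\emptyset,X\}$ is the face poset
of the boundary of a pentagon. So the Hilbert series is $1+3t+t^2$.

A triangulation of the pentagon gives the chain
$z=\eps_{123}+\eps_{134}+\eps_{145}\in Z_{L_0}(X)$, and
\[
 p_{z,X}=2\,p_{x_4}p_{x_5}+6\,p_{x_2}p_{x_5}+12\,p_{x_2}p_{x_3}
 =4\bigl((t_1+t_3)(5t_1+8t_3)-2t_2^2\bigr).
\]
This is the adjoint polynomial of the pentagonal cone in the sense of Joe Warren
\cite{War}. It has rank three and spans the degree two part of the kernel. So the
kernel is not spanned by products of linear forms, even if forms outside $X$ and
field extensions are allowed.
\end{Example}

\begin{Example}[Generators]
Let $X=(t_1,t_2,t_1+t_2)$. For constant $k\ge0$ we have $d(\emptyset)=k-3$. Thus
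$\Ical(X,k)$ has three minimal generators of degree $k+2$ and $\max\{0,k-2\}$ of
degree $k+3$.

Now let $\kappa$ be $1$ on the flat $\{t_1+t_2\}$ and $0$ on the other proper
flats. The ideal is generated by $(\partial/\partial t_1)^2$ and
$(\partial/\partial t_2)^2$, although these two normals do not form a sufficient
set. Here $e(\emptyset)=e(\{t_1+t_2\})=3$. So the strict inequality in part (4) of
the Main Theorem cannot be dropped.
\end{Example}

\end{document}
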